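\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sub}[2]{\par\vspace{\baselineskip}\noindent\textbf{#1\ \ #2}}
\newcommand{\ts}{\par\vspace{\baselineskip}\noindent\textbf{Proof.}\ \ }
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hodge structures with real multiplication\\
on K3 surfaces and on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the rational Hodge structures which occur as the transcendental
cohomology of a projective K3 surface and, for each of them, the N\'eron Severi
lattices of all such surfaces. The answer involves the corestriction of a
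Clifford algebra. It consists of local conditions, except for real
multiplication by a sextic field with Galois group $A_4$ or $A_5$, where a
reciprocity law appears. To obtain it we determine the scaled trace forms of an
arbitrary number field. We also find the smallest dimension of an abelian
variety whose $H^2$ contains a given K3 type Hodge structure with real
multiplication.
\end{abstract}

\noindent
Let $V$ be a Hodge structure of K3 type: it is rational, simple and polarizable,
of weight two, and $\dim V^{2,0}=1$. Its endomorphisms form a totally real or
a CM field (Zarhin \cite{Z}). Let $F$ be the maximal totally real subfield,
$n=[F:\QQ]$ and $m=\dim_FV$.

Van Geemen \cite{vG} showed that a totally real field $F$ is the endomorphism
field of some $V$ exactly when $m\geq3$, and that these Hodge structures come
from K3 surfaces when $nm\leq10$. After further work in \cite{GS},
Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS} proved that there is an
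$(m-2)$-dimensional family of K3 surfaces with real multiplication by $F$
whenever $m\geq3$ and $nm\leq21$, and they described the N\'eron Severi lattices
of these families. They also treat CM fields, extending Taelman \cite{T}.
In these theorems $F$ and $m$ are given and the Hodge structure is chosen to fit.

Here we prescribe the Hodge structure itself. Theorem 4.3 says exactly when a
given $V$ and a given lattice $L$ are the rational transcendental Hodge
structure and the N\'eron Severi lattice of one K3 surface. Theorem 4.4 lists
the $V$ which come from K3 surfaces. For example, let $\dim V=21$ and
$F\neq\QQ$. Then $V$ comes from a K3 surface if and only if the endomorphism
algebra of its Kuga Satake variety splits at every odd prime above which $F$ has
a single prime. In that case $V$ comes from a K3 surface of every degree.

The problem is to find the rational quadratic forms defined by the
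polarizations of $V$. For odd $m$ it reduces to finding the scaled trace forms
$\tr(xu^2)$ of the given field $F$. This is the rank one case of the transfer
problem, which is solved in \cite{BGS} in rank at least three and is described
there as not completely known in ranks one and two. Theorem 3.2 solves the rank
one case for every number field. Earlier results are due to Bender \cite{Be} and
Kr\"uskemper \cite{K}; our local computation and the odd degree case overlap with
their work. The global obstruction includes the failure of the Hasse norm
theorem modulo squares, studied by Leep and Wadsworth \cite{LW}.

The Kuga Satake variety of $V$ was related to a corestriction in \cite{vG},
Proposition 6.3, and its decomposition was completed by Schlickewei \cite{S}.
Its simple factors have dimension exponential in $n$. In section 5 we show that,
for real multiplication by $F\neq\QQ$, the smallest abelian variety whose $H^2$
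contains $V$ has dimension exactly $n2^{\lfloor m/2\rfloor}$. Surfaces in this
abelian variety realize all polarizations of $V$, with no bound on $\dim V$.

\section{Hodge structures, quadratic forms and the corestriction}

\sub{1.1}{Notation.}
We keep $V,F,n,m$ as above and put $d=nm$. We fix a polarization $\psi$ of $V$,
of signature $((d-2)+,2-)$. The trace and the norm of $F/\QQ$ are denoted by
$\tr$ and $N$. One has $\psi=\tr(\Phi)$ for a symmetric $F$-bilinear form $\Phi$.
Let $\epsilon$ be the embedding through which $F$ acts on $V^{2,0}$. Then $\Phi$
has signature $((m-2)+,2-)$ at $\epsilon$ and is positive definite at the other
embeddings.

The polarizations of $V$ are the twists
$$
\psi_a=\tr(a\Phi),\qquad a\in F\ \mbox{totally positive}
$$
(\cite{vG}, 4.1, 4.2; the proof also applies in the CM case). In the CM case
$m$ is even. Otherwise $m\geq3$ (\cite{vG}, 3.2).

For a place $p\leq\infty$ of $\QQ$ let $F_p=F\otimes\QQ_p=\prod_{v|p}F_v$. The
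form $\psi_a$ is defined over $\QQ_p$ for every $a\in F_p^*$. A prime is always
a finite place. We write $x\sim y$ if $x/y$ is a square.

\sub{1.2}{Invariants of quadratic forms.}
We refer to \cite{L}, Chapters V and VI. For a non-degenerate form $U$ of rank
$r$ over a field $k$ of characteristic zero, let
$\disc U=(-1)^{r(r-1)/2}\det U$. Let $c(U)\in Br_2(k)$ be the class of the
Clifford algebra $C(U)$ if $r$ is even and of $C^+(U)$ if $r$ is odd. Both
invariants depend only on the Witt class of $U$. Together with the rank they
classify forms over $\QQ_p$, and together with the signature they classify
forms over $\QQ$.

The Witt classes of even rank and trivial discriminant form the ideal $I^2(k)$.
Two forms with the same discriminant, whose ranks have the same parity, differ
by an element of $I^2(k)$. For $W\in I^2(k)$ and $a\in k^*$ one has
\begin{gather}
\disc(U+W)\sim\disc U,\qquad c(U+W)=c(U)+c(W),\tag{1}\\
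c(aU)=c(U)\quad(r\mbox{ odd}),\qquad
c(aU)=c(U)+(a,\disc U)\quad(r\mbox{ even}).\tag{2}
\end{gather}
Let $K/k$ be finite and let $s:K\to k$ be a non-zero linear form. By Arason
\cite{A},
\begin{equation}
s(W)\in I^2(k),\qquad c(s(W))=\cores_{K/k}c(W)\qquad(W\in I^2(K)).\tag{3}
\end{equation}

A class $w\in Br_2(\QQ)$ is determined by its local invariants
$w_p\in\ZZ/2\ZZ$, and their sum is zero. The corestriction from $F$ adds the
local invariants above $p$. In particular, for $x,y\in F_p^*$,
$$
(x,y)_p:=\cores(x,y)=\sum_{v|p}(x,y)_v
$$
is a sum of Hilbert symbols. It is a perfect pairing on $F_p^*/F_p^{*2}$, and
$(\lambda,y)_p$ is the Hilbert symbol of $\lambda$ and $Ny$ if
$\lambda\in\QQ_p^*$.

\sub{1.3}{The class $\beta$.}
We define
$$
\beta:=\cores_{F/\QQ}\,c(\Phi)\ \in Br_2(\QQ).
$$
By (2), $\beta$ does not depend on the polarization if $m$ is odd. If $m$ is
even, this holds for $\beta_p$ whenever $\disc\Phi$ is a square in $F_p$, and we
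will only use those $\beta_p$.

If $End_{Hod}(V)=F$, the endomorphism algebra of the Kuga Satake variety is a
matrix algebra over $\cores_{F/\QQ}C^+(\Phi)$ (\cite{S}, Theorem 1). So for odd
$m$, its Brauer class is $\beta$.

\sub{1.4}{Rigid primes.}
Let $R_p$ be the image of $\QQ_p^*$ in $G_p:=F_p^*/F_p^{*2}$. Then $R_p^\perp$
consists of the classes with square norm. We call the prime $p$ \emph{rigid} if
$R_p^\perp\subset R_p$.

These primes are easy to list. If $F_p$ has $r$ factors, then $|G_p|=4^r$ for
odd $p$ and $|G_2|=2^n4^r$. For odd $n$ one has $G_p=R_p\oplus R_p^\perp$ and
$R_p\cong\QQ_p^*/\QQ_p^{*2}$. For even $n$ one has $R_p\subset R_p^\perp$, so $p$
is rigid iff $|R_p|^2=|G_p|$. Hence:
\begin{itemize}
\item If $n\leq2$, every prime is rigid.
\item If $n\geq3$ is odd, $p$ is rigid iff $p$ is odd and $F_p$ is a field.
\item If $n\geq4$ is even, an odd $p$ is rigid iff $F_p$ is a field with exactly
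one quadratic subfield, or a product of two fields with no common quadratic
subfield. The prime $2$ is rigid iff $n=4$ and $F_2$ is a field without
quadratic subfields.
\end{itemize}

\section{The invariants of a twisted polarization}

\sub{2.1}{Lemma.}
Let $\Delta\in F^*$ and $w\in Br_2(\QQ)$. There is a totally positive $a\in F$
with $\cores(a,\Delta)=w$ if and only if $w_\infty=0$ and $w_p=0$ for every
prime $p$ such that $\Delta$ is a square in $F_p$.

\ts
The conditions are clearly necessary. Conversely, above each $p$ with $w_p\neq0$
choose one place where $\Delta$ is not a square. The number of these places is
even, so there is an $a\in F^*$ such that $(a,\Delta)$ ramifies exactly at them
(\cite{OM}, 71:19). Then $a$ is positive at the real places where $\Delta<0$. By
weak approximation we can correct the remaining signs by multiplying $a$ by an
element $u^2-\Delta t^2$, and this does not change $(a,\Delta)$.
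\qed

\sub{2.2}{Proposition.}
Let $m$ be even and $\Delta=\disc\Phi$. A rational form $U$ of signature
$((d-2)+,2-)$ is isometric to a polarization of $V$ if and only if
$\disc U\sim N\Delta$ and $c(U)_p=\beta_p$ for every prime $p$ such that $\Delta$
is a square in $F_p$.

\ts
For even $m$ one has $\det\psi\sim N(\det\Phi)$ (\cite{vG}, 4.5), so
$\disc\psi\sim N\Delta$. The class $a\Phi-\Phi$ lies in $I^2(F)$, and its
invariant $c$ is $(a,\Delta)$ by (1) and (2). Thus (1) and (3) give
$$
\disc\psi_a\sim N\Delta,\qquad c(\psi_a)=c(\psi)+\cores(a,\Delta).
$$
If $\Delta$ is a square in $F_p$, then $c(\psi)_p=\beta_p$ by (3). Now apply
Lemma 2.1 to $w=c(U)+c(\psi)$.
\qed

\sub{2.3}{Scaled trace forms.}
In this subsection $F$ can be any number field. Write $F=\QQ(\theta)$, with
$\theta$ integral and with minimal polynomial $f$, and put
$s(u)=\tr(u/f'(\theta))$. For $x$ in $F^*$ or $F_p^*$ we define a form of rank
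$n$ and a Brauer class by
$$
T_x(u,u')=s(xuu'),\qquad q(x)=c(T_x).
$$
The $T_x$ with $x\in F^*$ are the scaled trace forms of $F$.

By Euler's formulas, $s(\theta^i)=0$ for $0\leq i<n-1$ and $s(\theta^{n-1})=1$.
So the Witt class of $T_1$ is $0$ for even $n$ and $\langle1\rangle$ for odd $n$.
It follows that $\disc T_x\sim Nx$, and that $q$ vanishes on $R_p$.

Assume that $Ny\sim1$. Then $T_y-T_1$ lies in $I^2$ and has invariant $q(y)$. In
the Witt group,
$$
T_{xy}=T_x+(T_y-T_1)+s(\langle1,-x,-y,xy\rangle).
$$
Therefore (1) and (3) imply
\begin{equation}
q(xy)=q(x)+q(y)+\cores(x,y)\qquad\mbox{if}\quad Ny\sim1.\tag{4}
\end{equation}

\sub{2.4}{Proposition.}
Let $m$ be odd and $\delta=f'(\theta)\disc\Phi$. For $a$ in $F^*$ or $F_p^*$,
\begin{equation}
\disc\psi_a\sim N(a\delta),\qquad c(\psi_a)=q(a\delta)+\beta.\tag{5}
\end{equation}
Let $p$ be a prime. A form $U$ of rank $d$ over $\QQ_p$ is isometric to $\psi_a$
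for some $a\in F_p^*$ if and only if:
\begin{itemize}
\item[(i)] $\disc U\in N(F_p^*)\QQ_p^{*2}$;
\item[(ii)] if $p$ is rigid, and either $n$ is odd or $\disc U\sim1$, then
$c(U)=\beta_p$.
\end{itemize}

\ts
We have $\psi_a=s(af'(\theta)\Phi)$. As $m$ is odd, the Witt class of
$af'(\theta)\Phi$ is $\langle a\delta\rangle+W$ with $W\in I^2$, and
$c(W)=c(\Phi)$ by (1) and (2). So $\psi_a=T_{a\delta}+s(W)$, which gives (5).

Condition (i) says that the set $X=\{x\in F_p^*:Nx\sim\disc U\}$ is not empty. We
assume this and find the values of $q$ on $X$.

If $p$ is not rigid, there are $y,y'\in R_p^\perp$ with $(y,y')_p=1$. For
$x\in X$, (4) gives
$$
q(x)+q(xy)+q(xy')+q(xyy')=1,
$$
so $q$ takes both values on $X$. If $n$ is even and $\disc U\not\sim1$, then $X$
is stable under $\QQ_p^*$ and $q(\lambda x)=q(x)+(\lambda,\disc U)$, so again $q$
takes both values. In the remaining cases $X$ meets $\QQ_p^*$, and as $p$ is
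rigid, the image of $X$ lies in $R_p$. Then $q=0$ on $X$.
\qed

\section{The scaled trace forms of a number field}

\sub{3.1}{The obstruction.}
In this section $F$ is any number field of degree $n$, with Galois closure $M$.
Let
$$
\cB(F):=\{b\in F^*:\ b\in\QQ_p^*F_p^{*2}\ \mbox{for almost all }p\}.
$$
Fix $D\in\QQ^*$ and $w\in Br_2(\QQ)$. A \emph{local solution} at $p\leq\infty$ is
an $x_p\in F_p^*$ with $Nx_p\sim D$ and $q(x_p)=w_p$.

Let local solutions be given at all places and let $b\in\cB(F)$. For almost all
$p$ we have $b\sim\lambda_p$ with $\lambda_p\in\ZZ_p^*$, and $(x_p,b)_p$ is the
Hilbert symbol of $D$ and $\lambda_p$. Thus the sum $\sum_{p\leq\infty}(x_p,b)_p$
is finite. By Hilbert reciprocity it vanishes if $b\in\QQ^*F^{*2}$, and also if
all $x_p$ come from one element of $F^*$.

\sub{3.2}{Theorem.}
Let $(x_p)_{p\leq\infty}$ be local solutions such that
\begin{equation}
\sum_{p\leq\infty}(x_p,b)_p=0\qquad\mbox{for all}\quad b\in\cB(F).\tag{6}
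\end{equation}
Then there is an $x\in F^*$ with $Nx\sim D$, $q(x)=w$ and $x\sim x_\infty$ in
$F_\infty$.

In particular, a rational form $U$ of rank $n$ is a scaled trace form of $F$ if
and only if there are $x_p\in F_p^*$ with $U\otimes\QQ_p\cong T_{x_p}$ which
satisfy (6).

\ts
If $n=1$, take $x=D$. If $n=2$, Hasse's norm theorem gives an $x_0$ with
$Nx_0=D$, and after a change of sign $x_0\sim x_\infty$. All primes are rigid, so
$x_p\sim\lambda_px_0$ with $\lambda_p\in\QQ_p^*$, and $w+q(x_0)$ is locally equal
to $(\lambda_p,D)$. Lemma 2.1, for the field $\QQ$, gives a $\lambda>0$ with
$(\lambda,D)=w+q(x_0)$. Take $x=\lambda x_0$.

Now let $n\geq3$. We first find an $x$ with the correct norm, and then remove the
primes where $q(x)$ differs from $w$, two at a time.

Choose a finite set $S$ of places of $\QQ$ containing $\infty$, $2$, the primes
occurring in $D$ or in the discriminant of $f$, and the $p$ with $w_p\neq0$. We
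also require that the primes of $F$ above $S$ generate the class group. For
$p\notin S$, call $y\in F_p^*$ \emph{unramified} if all its valuations are even.
For such $y$, let $\chi_v(y)\in\ZZ/2\ZZ$ be zero iff $y$ is a square in $F_v$.
Then $T_y$ has a unimodular lattice, and
$$
q(y)=0,\qquad (x,y)_p=\sum_{v|p}v(x)\chi_v(y)\qquad(x\in F_p^*).
$$

Let $E\subset F^*/F^{*2}$ be the finite group of classes which are unramified
outside $S$. Then $F(\sqrt E)$ is the largest abelian extension of exponent two
which is unramified outside $S$. So class field theory gives:
\begin{itemize}
\item[$(*)$] Let $\xi_p\in F_p^*$ be given for $p\in S$, and let
$\nu_v\in\ZZ/2\ZZ$, almost all zero, be given for the $v$ not above $S$. There is
an $x\in F^*$ with all $x\sim\xi_p$ and all $v(x)\equiv\nu_v$ iff
$\sum_{p\in S}(\xi_p,b)_p+\sum_v\nu_v\chi_v(b)=0$ for every $b\in E$.
\end{itemize}

A \emph{pattern} at $p\notin S$ is a vector $\nu=(\nu_v)_{v|p}$ over $\ZZ/2\ZZ$
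with $\sum f_v\nu_v=0$, where the $f_v$ are the residue degrees. It is
\emph{mixed} if it is not constant. It defines a linear form on $E$:
$$
\ell_{p,\nu}(b)=\sum_{v|p}\nu_v\chi_v(b).
$$

\emph{Step 1. If $b\in E$ is killed by all mixed patterns, then
$b\in\ZZ_p^*F_p^{*2}$ for all $p\notin S$.}

It suffices to show that $b$ is killed by all patterns. Indeed,
$(\chi_v(b))_{v|p}$ is then a multiple of $(f_v)_{v|p}$, which is the vector of a
non-square in $\ZZ_p^*$. The constant vector $\mathbf 1$ is a pattern only for
even $n$, and it kills $b$ iff $Nb$ is a square in $\QQ_p$. So assume that $n$ is
even and that $Nb$ is not a square in $\QQ$.

In the Galois group of the normal closure of $F(\sqrt b)$, choose an element $g$
of $2$-power order which moves $\sqrt{Nb}$. Let $p\notin S$ have Frobenius $g$.
There is no mixed pattern $\nu$ at $p$, since otherwise
$\mathbf 1=\nu+(\mathbf 1+\nu)$ would kill $b$. So $g$ acts on the embeddings of
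$F$ with one cycle, or with two cycles of odd length. The lengths are powers of
$2$ and $n\geq3$, so there is one cycle and $4|n$. Moreover $b$ is not a square
in $F_p$, so $g^n$ changes the signs of the square roots of all conjugates of
$b$.

Above a prime with Frobenius $g^2$ there are then two places, of even degree
$n/2$, and $b$ is a square at neither. The mixed pattern $(1,0)$ does not kill
$b$, a contradiction.

\emph{Step 2. There is an $x\in F^*$ with $Nx\sim D$ and $x\sim x_p$ for
$p\in S$, such that at each $p\notin S$ either $x$ is unramified or its
valuations form a mixed pattern.}

Let $\ell(b)=\sum_{p\in S}(x_p,b)_p$ for $b\in E$. If $b$ is killed by all mixed
patterns, Step 1 shows that $b\in\cB(F)$ and that $(x_p,b)_p=0$ for $p\notin S$.
Then $\ell(b)=0$ by (6). Hence $\ell$ is a sum of forms $\ell_{p,\nu}$ with $\nu$
mixed. By Chebotarev's theorem, applied to the normal closure of $F(\sqrt E)$,
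each of these forms arises from infinitely many $p$. So we can take the primes in
the sum to be distinct, and $(*)$ gives $x$. The rational number $Nx/D$ is
positive and has even valuation everywhere, so it is a square.

\emph{Step 3. Correction of $q(x)$.}

Let $x$ be as in Step 2 and let $p_1,\ldots,p_k$ be the primes outside $S$ where
it is ramified. The class $q(x)+w$ is non-zero at an even number of places, all
among the $p_i$. Suppose that $p_1$ and $p_2$ are two of them.

By the choice of $S$, there are $y_i\in F^*$ with the same valuations as $x$
above $p_i$ and with valuation zero at all other primes not above $S$. For
$j=1,2$ fix a valuation $v_j$ of $M$ above $p_j$. The two functions
$\sigma\mapsto v_j(\sigma y_j)\bmod2$ on the embeddings $F\to M$ are
non-constant, since the patterns are mixed. Thus there are embeddings
$\sigma,\tau$ which are separated by both functions. (Otherwise the second
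function would be constant on the connected bipartite graph defined by the
first.)

Put $z_i=\sigma(y_i)\tau(y_i)$. The character $v_1+v_2$ of $M^*/M^{*2}$ has value
$1$ on $z_1$ and $z_2$. It vanishes on the other $z_i$, on $\sigma(E)$ and on
$\tau(E)$. By Kummer theory and Chebotarev's theorem, it agrees on these finitely
many classes with the quadratic residue character $\chi_P$ of a prime $P$ of $M$,
lying over a completely split prime $p_0\notin S\cup\{p_1,\ldots,p_k\}$.

The two places $\sigma^{-1}P$ and $\tau^{-1}P$ of $F$ define a pattern at $p_0$.
It kills $E$, and it is mixed since $n\geq3$. By $(*)$ there is a $y\in F^*$
which is a square above $S$ and has odd valuation exactly at these two places. As
in Step 2, $Ny\sim1$. Hilbert reciprocity for $y_i$ and $y$ gives
$$
(x,y)_{p_i}=(y_i,y)_{p_i}=(y_i,y)_{p_0}=\chi_P(z_i)\qquad(1\leq i\leq k).
$$
By (4), the class $q(xy)+q(x)$ is thus non-zero at $p_1$ and $p_2$, and zero at
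all other places except perhaps $p_0$. Its invariants add up to zero, so it
vanishes at $p_0$ as well.

The element $xy$ again has the properties of Step 2, and $q(xy)+w$ is non-zero at
two places fewer than $q(x)+w$. Repeating this we reach $q(x)=w$.
\qed

\sub{3.3}{Exceptional fields.}
We call $F$ \emph{exceptional} if $n=6$ and $Gal(M/\QQ)$ is $A_4$ or $A_5$. Each
of these groups has a unique transitive action of degree six, that by rotations
on the six diagonals of an icosahedron. The stabilizer of a diagonal has order
$2$ or is dihedral of order $10$, so it has a unique subgroup of index two. Thus
$M$ contains a unique quadratic extension $F(\sqrt{b_F})$ of $F$. It corresponds
to the action on the twelve vertices.

\sub{3.4}{Proposition.}
Assume that $n$ is odd or that $n\leq6$. Then $\cB(F)=\QQ^*F^{*2}$, unless $F$ is
exceptional. In that case $\cB(F)/\QQ^*F^{*2}$ has order two and is generated by
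$b_F$.

\ts
Let $b\in\cB(F)$. If $n$ is odd, $bN(b)$ is a square at almost all places, hence
it is a square. For even $n$ we use the relation between signed permutations and
two-graphs (cf.\ Cameron \cite{C}).

Choose square roots $r_i$ of the conjugates $\sigma_i(b)$. If $\gamma$ is a
Galois automorphism and $\gamma\sigma_i=\sigma_j$, then $\gamma r_i=\pm r_j$. This
defines a group $\cG$ of signed permutation matrices, transitive on the indices.
One has $b\in\QQ^*F^{*2}$ iff $\cG$ has a common eigenvector $e\in\{\pm1\}^n$.
Indeed, $b=\lambda u^2$ corresponds to $e_ir_i=\sqrt\lambda\,\sigma_i(u)$. The
same holds locally, so by Chebotarev's theorem, $b\in\cB(F)$ means that each
$g\in\cG$ has an eigenvector $e\in\{\pm1\}^n$.

Such a $g$ fixes the matrix $e\,{}^te$ under conjugation. So if it stabilizes a
pair $\{i,j\}$, it fixes the sum $E_{ij}+E_{ji}$ of elementary matrices. Summing
over orbits, we obtain a $\cG$-invariant symmetric matrix $A$ with zero diagonal
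and with all other entries $\pm1$. The function $t_{ijk}=A_{ij}A_{jk}A_{ki}$ on
triples is $\cG$-invariant. If it is constant, then $I\pm A=e\,{}^te$ for some
$e\in\{\pm1\}^n$, and so $b\in\QQ^*F^{*2}$. This settles $n=2$, and also $n=4$,
where $\cG$ is transitive on the triples.

Let $n=6$ and put $\rho_i=\prod_{k\neq i}A_{ik}$. For $i\neq j$, the entry
$(A^2)_{ij}$ is a sum of four signs with product $\rho_i\rho_j$. So
$\rho_i=\rho_j$ iff $(A^2)_{ij}\in\{0,\pm4\}$, and this relation is
$\cG$-invariant. If $\rho$ were not constant, it would therefore take each value
three times, contradicting $\prod\rho_i=1$. Hence
$(A^2)_{ij}\in\{0,\pm4\}$ for all $i\neq j$.

Call $i,j$ twins if $(A^2)_{ij}=\pm4$. This means that $t_{ijk}$ does not depend
on $k$, or equivalently that the transposition $(ij)$ preserves $t$. So twins
form equivalence classes, all of the same size. Assume that there are twins. By
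transitivity, $t$ has a single value on the triples which contain twins. If the
classes have size at least three, these are all the triples. If they have size
two, the other triples also have a common value, and changing if necessary the
sign of $A_{ij}$ for all twins $i,j$ makes $t$ constant. In both cases
$b\in\QQ^*F^{*2}$.

If there are no twins, then $A^2=5I$ and $I+A/\sqrt5$ is the Gram matrix of six
unit vectors spanning equiangular lines in $\RR^3$. These lines are the diagonals
of an icosahedron, so $\cG\subset\{\pm1\}\times A_5$. After multiplying $b$ by a
rational number we may assume that $\cG\subset A_5$. Then $\cG=Gal(M/\QQ)$ and
$\sqrt b\in M$. The subgroups of $A_5$ which are transitive on the diagonals are
$A_4$ and $A_5$. So $F$ is exceptional, and $b\sim1$ or $b\sim b_F$.

Conversely, let $F$ be exceptional. A rotation of odd order fixes a vector in
$\{\pm1\}^6$. A rotation of order two reverses every diagonal which it
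stabilizes, so it has such an eigenvector with eigenvalue $-1$. Hence
$b_F\in\cB(F)$. As $M$ has no quadratic subfield, $b_F\notin\QQ^*F^{*2}$.
\qed

\section{The existence of K3 surfaces with a given Hodge structure}

\sub{4.1}{}
We return to the notation of 1.1. All K3 surfaces are projective, and
$T_{S,\QQ}$ is the rational transcendental Hodge structure of $S$. An isomorphism
$T_{S,\QQ}\cong V$ is an isomorphism of rational Hodge structures. If it exists,
then $NS(S)$ is a primitive sublattice of the K3 lattice $\Lambda_{K3}$ of
signature $(1+,(21-d)-)$. Let $L$ be any such sublattice, and let $U_L$ be
$L^\perp\otimes\QQ$ with the sign of the form reversed.

\sub{4.2}{Lemma.}
There is a K3 surface $S$ with $T_{S,\QQ}\cong V$ and $NS(S)\cong L$ if and only
if $U_L$ is isometric to a polarization of $V$. Moreover, $U_L$ and $L$ have the
same Witt class over $\QQ_p$ for every prime $p$.

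\ts
If $S$ exists, minus the cup product polarizes $V$, and this form is isometric to
$U_L$ by Witt cancellation. Conversely, an isometry $\psi_a\cong U_L$ maps
$V^{2,0}$ to a period in $\Lambda_{K3}\otimes\CC$. As $V$ is simple, the lattice
vectors perpendicular to this period are those of $L$. The surjectivity of the
period map (\cite{BPV}, VIII.14) gives $S$. The last statement holds since
$\Lambda_{K3}\otimes\QQ_p$ is hyperbolic.
\qed

\sub{4.3}{Theorem.}
Let $V$ be a Hodge structure of K3 type and let $L\subset\Lambda_{K3}$ be a
primitive sublattice of signature $(1+,(21-d)-)$. There is a K3 surface $S$ with
$$
T_{S,\QQ}\cong V,\qquad NS(S)\cong L
$$
if and only if the following conditions hold.
\begin{enumerate}
\item If $m$ is even: $\disc L\sim N(\disc\Phi)$, and $c(L)_p=\beta_p$ for every
prime $p$ such that $\disc\Phi$ is a square in $F_p$.

\item If $m$ and $n$ are odd: $c(L)_p=\beta_p$ for every rigid prime $p$.

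\item If $m$ is odd and $n$ is even: $\disc L\in N(F_p^*)\QQ_p^{*2}$ for every
prime $p$, and $c(L)_p=\beta_p$ for every rigid prime $p$ at which $\disc L$ is a
square.

If $F$ is exceptional there is one more condition: the elements $a_p\in F_p^*$
with $\psi_{a_p}\cong U_L\otimes\QQ_p$, which then exist for all primes $p$, can
be chosen such that $\sum_p(a_p,b_F)_p=0$.
\end{enumerate}

\ts
We use Lemma 4.2, which also shows that $\disc U_L\sim\disc L$ and
$c(U_L)_p=c(L)_p$. For even $m$ the result is then Proposition 2.2.

Let $m$ be odd. By (5), with $x=a\delta$, the surface exists iff there is an
$x\in F^*$ with
$$
Nx\sim\disc U_L,\qquad q(x)=c(U_L)+\beta,\qquad x\sim\delta\ \mbox{ in }F_\infty.
$$
Since $U_L$ and $\psi$ have the same signature, $x_\infty=\delta$ is a local
solution at $\infty$. By Proposition 2.4, the local conditions in the theorem say
that there is a local solution $x_p=a_p\delta$ at every prime; for odd $n$ the
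condition on the norm is automatic. By Hilbert reciprocity for $\delta$ and $b$,
the sum in (6) equals $\sum_{p<\infty}(a_p,b)_p$.

By Theorem 3.2, $x$ exists iff the $a_p$ can be chosen such that this sum
vanishes for all $b\in\cB(F)$. As $m\geq3$ and $d\leq21$, we have $n\leq7$. So
by Proposition 3.4 the only condition comes from $b_F$, for an exceptional $F$.
\qed

\sub{4.4}{Theorem.}
A Hodge structure $V$ of K3 type is isomorphic to $T_{S,\QQ}$ for some K3 surface
$S$ if and only if one of the following holds:
\begin{enumerate}
\item $d\leq19$;
\item $d=20$ and $m$ is odd, that is, $n=4$ and $m=5$;
\item $d=20$, $m$ is even, and $\beta_p=0$ for every prime $p$ such that
$\disc\Phi$ is a square in $F_p$;
\item $d=21$, $F=\QQ$, and $\beta=0$;
\item $d=21$, $F\neq\QQ$, and $\beta_p=0$ for every odd prime $p$ such that $F_p$
is a field.
\end{enumerate}
In the last two cases one can have $NS(S)\cong\langle2e\rangle$ for any $e>0$.

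\ts
Clearly $d\leq21$ is necessary. The case $d\leq19$ is well known: the form
$-\psi$ embeds in $\Lambda_{K3}\otimes\QQ$ because the codimension is at least
three (cf.\ \cite{BGS}, section 3), and Lemma 4.2 applies to its orthogonal
complement.

If $d=21$, the lattices $L$ are the $\langle2e\rangle$, and $c(L)=0$. The result
follows from Theorem 4.3 and the list in 1.4.

Let $d=20$. Then $L$ has rank two, so $c(L)_p=0$ whenever $\disc L$ is a square
in $\QQ_p$. Every positive discriminant occurs, because
$\langle2\rangle\oplus\langle-2D\rangle$ embeds primitively in a sum of two
hyperbolic planes for every integer $D>0$. For even $m$ one has
$N(\disc\Phi)\sim\disc\psi>0$, and Theorem 4.3 gives the third condition.

Finally let $m=5$ and $n=4$. At a rigid prime $R_p^\perp\neq G_p$, since
otherwise $R_p=G_p$ and the pairing would be zero. So by weak approximation there
is a totally positive $x\in F$ whose norm is a non-square at each of the finitely
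many rigid primes with $\beta_p\neq0$. Any $L$ with $\disc L\sim Nx$ satisfies
the conditions of Theorem 4.3.
\qed

\sub{4.5}{Example.}
Let $F$ be totally real of degree $3$ or $7$ and let $m=21/n$. There are forms
$\Phi$ with the signatures of 1.1 for which $c(\Phi)$ is any given class in
$Br_2(F)$ with the appropriate real invariants (\cite{OM}, 72:1). Each of them
carries an $(m-2)$-dimensional family of Hodge structures, whose very general
member is of K3 type with endomorphism field $F$ (\cite{vG}, proof of 3.2).

If the finite ramification of $c(\Phi)$ lies above completely split primes, all
these members come from K3 surfaces of every degree. This recovers the existence
theorem of \cite{BGS} in Picard rank one. If $c(\Phi)$ ramifies above an odd inert
prime, none of them comes from a K3 surface, whatever polarization is used. Both
cases occur for each $F$, since a field of prime degree has infinitely many
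inert primes.

\sub{4.6}{Example.}
The extra condition in Theorem 4.3 cannot be omitted; the example is of the kind
considered in \cite{LW}. The cyclic cubic field of conductor $163$ has class
number four. Its Hilbert class field $M$ is totally real, with Galois group $A_4$
over $\QQ$. Let $F$ be a sextic subfield, so $M=F(\sqrt{b_F})$, and let $V$ have
endomorphism field $F$ and $m=3$.

All decomposition groups in $M/\QQ$ are cyclic. So each $F_p$ has a factor of odd
degree, and the norm conditions always hold. Let $\mathcal P$ be the set of
primes whose Frobenius has order two. The extension $M/F$ is unramified, and its
inert places are the places of degree one above $\mathcal P$. Hence
$$
\sum_p(a_p,b_F)_p=\sum_{p\in\mathcal P}v_p(Na_p)
=\sum_{p\in\mathcal P}v_p(\disc L\cdot\disc\psi)\pmod2.
$$
Fix $p_0\in\mathcal P$. Choose a rational form $U$ of signature $(16+,2-)$ with
$\disc U\sim p_0\disc\psi$ and $c(U)_p=\beta_p$ for all odd $p$. As $d=18$, we
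have $U\cong U_L$ for some $L$. The prime $2$ is not rigid, so $L$ satisfies all
local conditions. But the sum above is $1$, so no K3 surface has
$T_{S,\QQ}\cong V$ and $NS(S)\cong L$.

\section{The smallest abelian variety containing the Hodge structure}

\sub{5.1}{}
The corestriction in the Kuga Satake construction is a tensor product over the
embeddings of $F$. It can be replaced by a direct sum, if one twists by a CM
field. This device is due to Shimura and Deligne, and the restriction to spin
representations used below goes back to Satake (cf.\ \cite{D}, 1.3 and 2.3). For
$F=\QQ$ the Kuga Satake variety has a universal property, see \cite{GV}. For
$F\neq\QQ$ we show that the twist gives the smallest possible dimension.

\sub{5.2}{Theorem.}
Assume that $End_{Hod}(V)=F\neq\QQ$. The smallest dimension of an abelian variety
$A$ such that $V$ is a Hodge substructure of $H^2(A,\QQ)$ is
$n2^{\lfloor m/2\rfloor}$.

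\ts
\emph{Construction.} If $m$ is even, add to $(V,\Phi)$ a copy of $F$, of Hodge
type $(1,1)$, with the form $\langle1\rangle$. The even Clifford algebra $R$ of
the resulting space of odd rank is central simple over $F$, of degree
$r=2^{\lfloor m/2\rfloor}$. Choose a CM quadratic extension $K/F$ in which no
ramified place of $R$ splits. Then $R_K\cong End_K(H)$ with $H=K^r$.

Reversal on $R$ and conjugation on $K$ define an involution $*$ of $R_K$. It is
the adjoint involution of a skew-hermitian form on $H$. The trace of this form is
an alternating rational form $\Theta$ with $\Theta(\rho x,y)=\Theta(x,\rho^*y)$.

Let $f_1,f_2$ be an orthogonal basis of the real plane underlying
$V^{2,0}\oplus V^{0,2}$, with $f_i^2=-1$. Define $J\in R_K\otimes\RR$ by
$J_\epsilon=f_1f_2$, and by $J_\sigma=\sqrt{-1}\in K\otimes_\sigma\RR$ for
$\sigma\neq\epsilon$. Then $J^2=-1$ and $J^*=-J$, so $\Theta(x,Jy)$ is symmetric.
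Its adjoint involution $\rho\mapsto J^{-1}\rho^*J$ conjugates the scalars and
inverts each monomial in a normalized orthogonal basis, chosen to contain
$f_1,f_2$ at $\epsilon$. So this involution is positive, and $\Theta(x,Jy)$ is
definite on each $H\otimes_\sigma\RR$. After scaling the skew-hermitian form by
an element of $F$, it is positive definite. We obtain an abelian variety $A$ of
dimension $nr$, with $H_1(A,\QQ)=H$, on which $F$ acts up to isogeny.

Let $z$ be the product of an orthogonal $F$-basis. It is central in the full
Clifford algebra, and reversal acts on $zV\subset R$ by a sign. Choose
$\kappa\in K^*$ on which conjugation acts by the same sign. Then
$$
V\longrightarrow H^2(A,\QQ)=\wedge^2H^*,\qquad
v\longmapsto\Theta(\kappa zv\,\cdot\,,\,\cdot\,)
$$
is well defined and injective. The element $a+bi\in U(1)$ acts on its image by
$v\mapsto u^{-1}vu$, where $u=a+bJ$. This fixes $V^{1,1}$ and rotates
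$\langle f_1,f_2\rangle$ through twice the angle. So for one of the two orders of
$f_1,f_2$ the map is a morphism of Hodge structures. Note that the endomorphism
$a\in F$ of $A$ acts on $V\subset H^2(A,\QQ)$ as $a^2$.

\emph{Lower bound.} Let $V\subset H^2(A,\QQ)$ for any abelian variety $A$, and now
put $H=H^1(A,\CC)$. By Zarhin's theorem (\cite{Z}, 2.2.1), the complex Lie algebra
of $Hdg(V)$ is $\mathfrak s=\oplus_\sigma so(V_\sigma)$, where the $V_\sigma$ are
the eigenspaces of $F$ on $V_\CC$. So that of $Hdg(A)$ is
$\mathfrak s\oplus\mathfrak g$, with both summands defined over $\QQ$. Write
$H=\oplus P\otimes M_P$, where $P=\boxtimes_\sigma P_\sigma$ runs over distinct
irreducible representations of $\mathfrak s$ and $M_P\neq0$ is a representation
of $\mathfrak g$.

The element $\mu$ of this Lie algebra which acts as $(p-q)/2$ in Hodge type
$(p,q)$ has eigenvalues $\pm1/2$ on $H$. Its component in $\mathfrak s$ lies in
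$so(V_\epsilon)$, and has eigenvalues $\pm\lambda_1$, among others, on the
representation with highest weight $(\lambda_1,\lambda_2,\ldots)$. Hence each
$P_\epsilon$ is trivial or a (half) spin representation, of dimension
$e=2^{\lfloor(m-1)/2\rfloor}\geq2$. By Galois conjugation the same is true for
each $P_\sigma$.

The support of $P$ is the set of $\sigma$ with $P_\sigma$ non-trivial. If $M_P$
is one dimensional and self dual, then $P$ has full support. Otherwise, as
$\mathfrak g$ acts trivially on $M_P$, the element $\mu$ would vanish on a Galois
conjugate of $P\otimes M_P$.

Since $V_\epsilon\subset\wedge^2H$, it occurs in $\wedge^2(P\otimes M_P)$ for some
$P$, in which case we put $P'=P$, or in the tensor product of the summands of two
distinct $P,P'$. Then $P'_\sigma\cong P_\sigma^*$ for $\sigma\neq\epsilon$, and
$V_\epsilon\subset P_\epsilon\otimes P'_\epsilon$. So $P$ and $P'$ have the same
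support $\Sigma$, and $\epsilon\in\Sigma$. Let $k=|\Sigma|$, and let $H_\Sigma$ be
the sum of the summands with support $\Sigma$. We must show that
$\dim H\geq2nr$. The set $\Sigma$ has at least $n/k$ conjugates and
$e^{k-1}\geq k$, so it is enough to have
\begin{equation}
\dim H_\Sigma\geq2re^{k-1}.\tag{7}
\end{equation}

Let $m\equiv2\bmod4$. Then $r=2e$, the half spin representations are dual to each
other, and $P'_\epsilon\cong P_\epsilon$. If $k\geq2$, the four representations
$P,P',P^*,P'^*$ are distinct. They all occur in the self dual representation $H$,
so (7) holds. If $k=1$, then $P=P'$ and $M_P\otimes M_P$ has an invariant. As
$k<n$, we get $\dim M_P\geq2$. The same holds for $P^*$, which gives (7).

In the other cases $P$ and $P'$ are self dual, and so are $M_P$ and $M_{P'}$. If
$m$ is odd, then $r=e$ and $P=P'$. If $4|m$, then $r=2e$ and $P,P'$ differ exactly
at $\epsilon$. So (7) holds unless one of the multiplicities is one. In that case
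$k=n$ and $\dim H\geq re^{n-1}$, which suffices unless $e=2$ and $n\leq3$. There
remain three cases.
\begin{itemize}
\item If $n=2$, then $P$ and $P'$ are orthogonal, so they cannot have
multiplicity one in the symplectic representation $H$.
\item If $n=3$ and $m=3$, multiplicity one would give
$V_\epsilon\subset\wedge^2P$. But $\wedge^2P$ is the sum of $\CC$ and the three
$V_\sigma\otimes V_\tau$ with $\sigma\neq\tau$.
\item If $n=3$ and $m=4$, a conjugate of the pair $P,P'$ differs exactly at
another embedding. So $H$ contains at least three distinct representations of
dimension eight, and $\dim H\geq24=2nr$.\qed
\end{itemize}

\sub{5.3}{Corollary.}
Let $V$ be as in Theorem 5.2 and let $A$ be the abelian variety constructed in
its proof. For every totally positive $a\in F$ there is a smooth surface
$S_a\subset A$ such that the image of $V$ in $H^2(S_a,\QQ)$, with minus the cup
product, is Hodge isometric to $(V,\psi_a)$. Every homomorphism of Hodge
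structures between two of these images is induced by an algebraic cycle on the
product of the surfaces.

\ts
Let $g=nr\geq4$. For totally positive $b$, the class
$\Theta_b=\Theta(b\,\cdot,\cdot)$ is ample. We may assume that
$\psi(x,y)=-\int_Axy\Theta^{g-2}$. The pull-back by $\sqrt b\in F_\infty$ maps
$\Theta$ to $\Theta_b$, acts on $V$ as $b$, and acts on $H^{2g}(A,\RR)$ as
$N(b)^r$. Hence $-\int xy\Theta_b^{g-2}=N(b)^r\psi(b^{-2}x,y)$. Differentiating at
$b=1$ gives
$$
-\int_Axy\,\Theta_b\Theta^{g-3}=\psi_{\phi(b)}(x,y),\qquad
\phi(b)=\frac{r\tr(b)-2b}{g-2}.
$$
The linear map $\phi$ is invertible and fixes $1$, and $aF^{*2}$ is dense in the
totally positive elements. So $\phi(b)\sim a$ for some totally positive $b$. Take
for $S_a$ a smooth complete intersection of very ample divisors with classes
$t^2\Theta_b,t^2\Theta,\ldots,t^2\Theta$, for a suitable integer $t$. It induces
the twist of $\psi$ by an element of $aF^{*2}$, which is Hodge isometric to
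$\psi_a$.

Let $j:S_a\to A$ be the inclusion. The map $j^*$ is injective on $H^2$, and the
cup product is non-degenerate on its image. So $j_*j^*:H^2(A,\QQ)\to
H^{2g-2}(A,\QQ)$ is bijective. The inverse of the Lefschetz isomorphism on an
abelian variety is algebraic (\cite{Li}), so by the Cayley-Hamilton theorem the
inverse of $j_*j^*$ is algebraic. Thus $j^*$ has an algebraic left inverse.
Finally, the action of $c\in F$ on $V$ is that of
$\frac14((c+1)^*-(c-1)^*)$, which is algebraic.
\qed

\section{Further questions}

\sub{6.1}{Hyperk\"ahler manifolds.}
Propositions 2.2 and 2.4 and Theorem 3.2 involve no bound on $\dim V$. They
determine the quadratic forms of the polarizations of every Hodge structure of K3
type. So they apply in the same way to the lattice of any deformation type of
hyperk\"ahler manifolds. We have not computed $\cB(F)$ for even $n\geq8$.

\sub{6.2}{Integral structures and algebraic cycles.}
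Theorem 4.3 prescribes the N\'eron Severi lattice over $\ZZ$, but the
transcendental Hodge structure only over $\QQ$. We do not determine which
lattices in $V$ occur as $T_S$. The cycles of Corollary 5.3 lie on products of
surfaces in an abelian variety, and do not give cycles on the K3 surfaces of
section 4. A proof of the Hodge conjecture for products of K3 surfaces has been
announced in \cite{O}; it is not used here.

\end{document}
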